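# A one-page proof of the extreme-point theorem for locally private hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensia, Asadi, Jog and Loh proved that every extreme point of the joint range of two distributions under $\varepsilon$-locally private channels with $\ell$ outputs comes from a threshold channel with $2\ell^2$ outputs followed by an extreme private channel. Ghazi, Nasser, Calmon and Issa sharpened this to at most $\ell$ blocks followed by randomized response. We prove both theorems in about a page, using only textbook facts about polytopes. The proof also shows that each extreme point is attained by exactly one channel. We then give a short derivation of the minimax sample complexity, without the logarithmic gap of the original result.

## 1. Known results and what is new

Let $p,q$ be distributions on $[k]$. As in [1, 2], we delete inputs with $p_x=q_x=0$, since they have no likelihood ratio and do not affect the output. Put
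$$w_x=p_x+q_x,\qquad t_x=p_x/w_x,$$
and order the inputs so that $t_1\le\dots\le t_k$. This is the likelihood-ratio order. Ties and infinite ratios are allowed.

Fix $0\le\varepsilon<\infty$ and let $\lambda=e^\varepsilon$. The $\varepsilon$-locally differentially private ($\varepsilon$-LDP) channels from $[k]$ to $[\ell]$ form the polytope $\mathcal C=\mathcal C_{\ell,k}$ of $\ell\times k$ matrices satisfying
$$\sum_iT_{ix}=1,\qquad T_{ix}\ge0,\qquad T_{ix}\le\lambda T_{iy}\qquad\text{for all } i,x,y. \tag{1}$$
The *joint range* is the polytope $\mathcal A=\{(Tp,Tq):T\in\mathcal C\}$. A *threshold channel* is a deterministic channel whose fibres are intervals of $[k]$.

The main structural theorem of [1], on which its instance-optimal algorithms rest, is the following.

**Theorem A** (Pensia, Asadi, Jog and Loh [1, Theorem 1.17]). *If $T\in\mathcal C$ and $(Tp,Tq)$ is an extreme point of $\mathcal A$, then $T=T_2T_1$, where $T_1$ is a threshold channel from $[k]$ to $[2\ell^2]$ and $T_2$ is an extreme point of $\mathcal C_{\ell,2\ell^2}$.*

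Take a set $S\subseteq[\ell]$ and a partition of $[k]$ into nonempty intervals $B_i$, $i\in S$. Randomized response applied to the block label is the channel
$$R_{ix}=\frac1{\lambda+|S|-1}\cdot\begin{cases}\lambda,& i\in S,\ x\in B_i,\\ 1,& i\in S,\ x\notin B_i,\\ 0,& i\notin S.\end{cases} \tag{2}$$
Following [2], we call it a *sort–partition–randomize* (SPR) channel. The strongest previous result is:

**Theorem B** (Ghazi, Nasser, Calmon and Issa [2, Theorem 3.1]). *Every extreme point of $\mathcal A$ is attained by some SPR channel.*

We prove a statement that implies both.

**Theorem 1.** *Every extreme point of $\mathcal A$ is attained by exactly one channel in $\mathcal C$. This channel is an SPR channel and a vertex of $\mathcal C$.*

**What is new.** The main contribution is the proof. The earlier proofs are organized as follows.

- The proof in [1] first establishes a non-private extreme-point theorem. It then classifies entries as tight or loose, excludes a $2\times3$ pattern by balancing two perturbations, applies the pigeonhole principle, and combines the pieces by a convex-hull argument. Ties and infinite ratios are treated separately.
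- The proof in [2] chains three propositions, proved in three appendices. The first refines the channel to a staircase channel, on another output alphabet, with contiguous high sets. The second places such channels in the convex hull of SPR channels. The third shows that merging outputs creates no new extreme points.

We instead expose the extreme point by a linear functional, which attaches a line to each output. Comparing lines shows that every row is unimodal, and one left-to-right scan then finds the blocks. We need no balanced perturbations, staircase reduction, change of output alphabet, or separate treatment of ties.

The uniqueness in Theorem 1 is not part of Theorem A or B. It is what lets us pass from "some channel" in Theorem B to "every channel" in Theorem A.

**Borrowed ideas.** The SPR form is due to [2], whose proof also passes through intervals. Moving mass within a column is the basic move of [1]. Using linear functionals to study non-private quantizers is classical; see Tsitsiklis [3].

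We use three textbook facts about polytopes [4, Chapter 2].

- **(P1)** Every vertex (extreme point) is the unique maximizer of some linear functional.
- **(P2)** The set of maximizers of a linear functional is the convex hull of the vertices it contains.
- **(P3)** If every defining inequality that is tight at a vertex $T$ is also tight at a feasible point $R$, then $R=T$.

## 2. Proof of Theorem 1

Let $(P,Q)$ be an extreme point of $\mathcal A$, and let $F$ be the set of channels in $\mathcal C$ attaining it. By (P1), there are $a,b\in\mathbb R^\ell$ such that $F$ is exactly the set of maximizers over $\mathcal C$ of
$$\Phi(T)=a\cdot Tp+b\cdot Tq=\sum_{i,x}w_xT_{ix}L_i(t_x),\qquad L_i(t)=a_it+b_i(1-t).$$

We repeatedly use the fact that all columns have the same sum: if one row falls from column $x$ to column $y$, then another row rises.

**Step 1: exchange.** *If $T\in F$, $T_{ix}>T_{iy}$ and $T_{jx}<T_{jy}$, then $L_j-L_i$ is negative at $t_x$ and positive at $t_y$.*

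In column $x$, move a small mass $\delta>0$ from row $i$ to row $j$. Each changed entry moves toward another entry of its own row, so (1) still holds. The move changes $T(p+q)$, so the new channel is not in $F$. Hence the change in $\Phi$, which is $\delta w_x(L_j-L_i)(t_x)$, is negative. The claim at $t_y$ follows by symmetry.

**Step 2: no valleys.** *If $T\in F$, there is no row $i$ with $T_{ix}>T_{iy}<T_{iz}$ for some $x<y<z$.*

Suppose there is. Choose rows $j,j'$ with $T_{jx}<T_{jy}$ and $T_{j'z}<T_{j'y}$. By Step 1, the affine function $L_j-L_i$ is negative at $t_x$ and positive at $t_y$. It is therefore positive on $[t_y,\infty)$. Likewise, $L_{j'}-L_i$ is positive on $(-\infty,t_y]$.

Put $W=\sum_u w_uT_{iu}>0$ and $\tau=W^{-1}\sum_u w_uT_{iu}t_u$. Add row $i$ to row $j$, and replace row $i$ by zero. This preserves (1) and changes $\Phi$ by $W(L_j-L_i)(\tau)$. Doing the same with $j'$ in place of $j$ changes $\Phi$ by $W(L_{j'}-L_i)(\tau)$. The first change is positive if $\tau\ge t_y$, and the second is positive if $\tau\le t_y$. This contradicts maximality.

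**Step 3: scan.** *Every vertex $T$ of $\mathcal C$ that lies in $F$ is an SPR channel.*

If all columns of $T$ are equal, then $T$ is a mixture of channels with a constant output. Being a vertex, it is one of them, and this is (2) with $|S|=1$. So assume that the columns are not all equal.

Call a set $\{x:T_{ix}\ge\theta\}$ a *peak* of row $i$ if it is neither empty nor all of $[k]$. By Step 2, peaks are intervals.

Some peak starts at $1$, because column $1$ exceeds some other column in some row. If a peak ends at $x<k$, its row falls from $x$ to $x+1$. Then some row $j$ rises there, and $\{y:T_{jy}\ge T_{j,x+1}\}$ is a peak starting at $x+1$. Continuing in this way, we partition $[k]$ into peaks. Peaks of the same row are nested, so the chosen peaks come from distinct rows. Call them $B_i$, $i\in S$, and let $R$ be the channel (2).

Every inequality in (1) that is tight at $T$ is tight at $R$:

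- If $i\notin S$, row $i$ of $R$ is zero, so all its inequalities are tight.
- If $i\in S$, row $i$ of $T$ is nonzero, hence strictly positive by (1). If $T_{ix}=\lambda T_{iy}$, then by (1) these two entries are the maximum and the minimum of the row. So $x\in B_i$ and $y\notin B_i$, which gives $R_{ix}=\lambda R_{iy}$.

By (P3), $T=R$.

**Step 4: uniqueness.** For a vertex $T$ as in Step 3, the set $S$ is the support of $P$. Let $x\in B_i$ and $j\in S\setminus\{i\}$. Step 1, applied with any $y\in B_j$, gives $L_i(t_x)>L_j(t_x)$. Thus the block of $x$ is the one whose line is highest at $t_x$ among the lines indexed by $S$.

Both $S$ and the blocks are therefore determined by $P,a,b$. So $F$ contains only one vertex of $\mathcal C$, and by (P2) it consists of that vertex alone. ∎

## 3. The factorization

Theorem B is part of Theorem 1. For Theorem A, it remains to pad the intermediate alphabet.

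**Proof of Theorem A.** Fix any $m\ge\ell$, for example $m=2\ell^2$. By Theorem 1, $T$ is a vertex of $\mathcal C$ whose columns are constant on each of $s\le m$ intervals partitioning $[k]$. Let $T_1:[k]\to[m]$ send each input to the number of its interval. Let $T_2$ list the $s$ corresponding columns of $T$, followed by $m-s$ copies of the last one. Then $T_1$ is a threshold channel, $T_2\in\mathcal C_{\ell,m}$, and $T=T_2T_1$.

Suppose $T_2=(U+V)/2$ with $U,V\in\mathcal C_{\ell,m}$, and fix $y\in[m]$. The matrices $T$ and $T_2$ have the same set of columns, so $T=T_2G$ for some deterministic $G:[k]\to[m]$ whose image contains $y$. The vertex $T$ is then the midpoint of $UG,VG\in\mathcal C$. Hence $UG=VG$, and $U$ and $V$ agree in column $y$. As $y$ was arbitrary, $T_2$ is extreme. ∎

The same lines handle the other two constraint sets considered in [1].

**No privacy constraint** [1, Theorem 1.16]. Here a channel maximizes $\Phi$ exactly when each column $x$ is supported on the highest lines at $t_x$. The highest line must be unique, since otherwise two maximizers would have different values of $T(p+q)$. The set where a given line is strictly highest is an interval, so $T$ is a threshold channel.

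**General row constraints** [1, Section 5.2]. Replace the privacy constraint by
$$\max_xT_{ix}\le\gamma_i\min_xT_{ix}+\beta_i,\qquad\text{where }\gamma_i,\beta_i\ge0.$$
Step 1 holds unchanged. Hence, if columns $x$ and $x+1$ of $T\in F$ differ, two of the $\ell$ lines cross strictly between $t_x$ and $t_{x+1}$. Each pair of lines crosses at most once, so $T$ is constant on each of at most $\binom\ell2+1\le2\ell^2$ intervals.

The construction above now gives $T=T_2T_1$, with $T_2$ satisfying the same row constraints. The factor $T_2$ is extreme whenever $T$ is a vertex, and by (P2) every extreme point of the joint range is attained by a vertex. We do not claim uniqueness for this larger family.

## 4. The minimax sample complexity

This section is not needed for Theorems A and B. It shows that the statistical rates of [1] also follow quickly.

Let $\varepsilon>0$ and $p\ne q$. Write
$$\nu=\tfrac12\sum_x|p_x-q_x|,\qquad \rho=H^2(p,q)=\sum_x(\sqrt{p_x}-\sqrt{q_x})^2.$$
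Let $n^*$ be the least number of i.i.d. samples needed to distinguish $p$ from $q$ with the two error probabilities summing to at most $0.1$, when each sample passes through an $\varepsilon$-LDP channel chosen in advance. The symbols $\lesssim$ and $\asymp$ hide universal constants.

**Theorem 2.** *Put*
$$r=\begin{cases}\varepsilon^2\nu^2,&\varepsilon\le1,\\ \max\{\nu^2,\ \min(e^\varepsilon\rho^2,\rho)\},&\varepsilon>1.\end{cases}$$
*Every pair $p,q$ satisfies $n^*\lesssim1/r$. If $0<\nu<1/2$ and $2\nu^2\le\rho\le\nu$, then some ternary pair with these parameters satisfies $n^*\asymp1/r$ for all $\varepsilon$.*

This is the minimax theorem [1, Theorem 1.10] with its logarithmic factors removed.

**Proof.** We use the standard consequence of Hellinger tensorization that $1/n^*\asymp\sup_TH^2(Tp,Tq)$, where the supremum is over the allowed channels [5, Lemma 4.2]. Finite output alphabets suffice, by merging the tail of a countable alphabet and taking a limit.

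The convex function $\Delta(P,Q)=\sum_i(P_i-Q_i)^2/(P_i+Q_i)$, with $0/0=0$, satisfies $H^2\le\Delta\le2H^2$ term by term. Put $c=e^\varepsilon-1$ and $d=p-q$. Theorem 1 and formula (2) give
$$\frac1{n^*}\asymp D:=\max\ \frac{c^2}{c+s}\sum_B\frac{d(B)^2}{2+c\,w(B)}. \tag{3}$$
The maximum is over partitions of $[k]$ into intervals $B$, and $s$ is the number of intervals.

*The case $\varepsilon\le1$.* For any $\varepsilon$, splitting by the sign of $d$ gives the lower bound below, and $\sum_B|d(B)|\le2\nu$ gives the upper bound:
$$\frac{c^2\nu^2}{(c+1)(c+2)}\le D\le2c^2\nu^2.$$
This settles $\varepsilon\le1$. From now on let $\varepsilon>1$. Then $c>1$, $c\asymp e^\varepsilon$ and $D\gtrsim\nu^2$.

*Upper bound on $n^*$.* We must show $D\gtrsim\min(c\rho^2,\rho)$. Since $D\gtrsim\nu^2$, we may assume $\nu^2\le c\rho^2$. Let $u_x=d_x/w_x=2t_x-1$. Then
$$\sum_xw_xu_x^2\ge\rho,\qquad\sum_xw_x|u_x|=2\nu.$$
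Put $J=\lceil\log_2(4\nu/\rho)\rceil$. The inputs with $|u_x|\le2^{-J}$ contribute at most $\rho/2$ to the first sum. Put them in one block, with $g_B=0$.

Split the other inputs into the blocks $\{x:2^{-j}<\pm u_x\le2^{1-j}\}$ for $1\le j\le J$, with $g_B=\pm2^{-j}$. Discard empty blocks. Then $s\le2J+1\le7+\log_2c\lesssim c$.

On these dyadic blocks, $1/2\le g_B/u_x\le1$. So $K=\sum_Bg_B\,d(B)$ satisfies
$$K\ge\rho/4,\qquad\sum_Bg_B^2\,w(B)\le K.$$
Also $\sum_Bg_B^2\le1$. By Cauchy–Schwarz,
$$D\gtrsim c\sum_B\frac{d(B)^2}{2+c\,w(B)}\ge\frac{cK^2}{\sum_Bg_B^2\,(2+c\,w(B))}\ge\frac{cK^2}{2+cK}\gtrsim\min(c\rho^2,\rho).$$

*Lower bound on $n^*$.* We use a variant of the ternary example in [1]:
$$p=\Bigl(0,\ \tfrac{1+\nu}2,\ \tfrac{1-\nu}2\Bigr),\qquad q=\Bigl(\eta,\ \tfrac{1-\nu}2,\ \tfrac{1+\nu}2-\eta\Bigr),\qquad0\le\eta\le\nu.$$
The total variation distance is $\nu$. At $\eta=0$ we have $H^2\le\Delta=2\nu^2$, and for every $\eta$ we have $H^2\ge\eta$. By continuity, some $\eta\in[0,\nu]$ gives $H^2=\rho$, and this $\eta$ is at most $\rho$.

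A block containing the second or third symbol has $w(B)\ge1/2$ and $|d(B)|\le\nu$, so it contributes at most $2\nu^2$ to (3). The first symbol on its own contributes at most $\min(c\eta^2,\eta)$. Hence $D\le4\nu^2+\min(c\rho^2,\rho)\lesssim r$. ∎

Two further results of [1] follow from the same computation.

**Binary distributions** [1, Theorem 1.6]. For $k=2$ we have $\rho\asymp\nu^2/\min(w_1,w_2)$. So (3) gives $1/n^*\asymp\min(e^\varepsilon\nu^2,\rho)$ for $\varepsilon>1$.

**Binary outputs** [1, Theorem 1.9]. The sign partition already has two blocks. In the dyadic partition, keep the block with the largest term and merge all the others. The expression in (3) is the value of randomized response on any partition, whether or not its blocks are intervals. So this loses at most a factor $s=O(\log(4/\rho))$. Both channels can be computed in polynomial time.
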